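\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage,times}
\usepackage[algo2e,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof for the $(h,k)$-Server Problem\\ on Bounded Depth Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $(h,k)$-server problem, an online algorithm with $k$ servers competes with an offline optimum that has only $h\le k$. Bansal, Eli\'a\v{s}, Je\.{z} and Koumoutsos proved that on trees of depth $d$, having $k=(1+\epsilon)h$ servers allows a deterministic competitive ratio that depends only on $d$ and $\epsilon$. Their bound is exponential in $d$.

We give a short, self-contained proof of this theorem, which also improves the bound. A one-rule version of their algorithm is $O\big(d\log (2d)\cdot\frac{k}{k-h+1}\big)$-competitive for all $h\le k$ simultaneously. For every fixed depth, this is optimal up to a constant factor. The analysis consists of an explicit potential and two short lemmas, one for each player.
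\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse et al.~\cite{MMS90}, requests appear one by one in a metric space. An online algorithm must bring one of its $k$ servers to each request, and it pays for the distance its servers cover. In the $(h,k)$-server problem, also called the weak adversary model~\cite{Kou99}, this cost is measured against the best offline solution with $h\le k$ servers. The question is how much the additional servers help. This paper concerns deterministic algorithms on trees of bounded depth.

\subsection{Previous work}

For $h=k$, no deterministic algorithm beats the ratio $k$ on a space with more than $k$ points~\cite{MMS90}. Double Coverage (DC) attains this ratio on trees~\cite{CKPV91,CL91}. For the Work Function Algorithm on general metrics, the bound $2k-1$ of~\cite{KP95} was recently improved to $k$ by Coester, Koutsoupias and Zbysi\'nski~\cite{CKZ26}.

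\medskip
\noindent{\bf The $(h,k)$-server problem.}
The optimal ratio is $k/(k-h+1)$ on uniform metrics~\cite{ST85} and on weighted stars~\cite{Young94}. Bansal, Eli\'a\v{s}, Je\.{z} and Koumoutsos~\cite{BEJK} showed that DC has ratio $\Omega(h)$ already at depth two, however large $k$ is. They then changed the speeds of its servers and obtained the following result.

\begin{theorem}[\cite{BEJK}]\label{thm:old}
Let $k=\delta h$ with $\delta>1$, and put $\beta=\min\{2,\delta^{1/d}\}$ and $\gamma=\beta/(\beta-1)$. There is a deterministic algorithm, which does not know $h$, with competitive ratio $O(d\cdot\gamma^{d+1})$ on depth-$d$ trees. The ratio is $O(d\cdot(2d/\epsilon)^{d+1})$ for $\delta=1+\epsilon\le 2$, and $O(d\cdot 2^{d+1})$ for $\delta\ge 2^d$.
\end{theorem}

Their algorithm has two phases. Their potential classifies edges as excessive or deficient, using rounded thresholds that grow geometrically with the level, and weights them by two families of coefficients. Each phase needs a counting lemma and a case analysis. We know of no other published proof.

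Bienkowski et al.~\cite{BBCJ20} later proved a lower bound of $\Omega(\log d)$, for large $h$ and arbitrarily large $k$. Building on Bubeck et al.~\cite{BCLLM18}, Buchbinder et al.~\cite{BGMN19} used Bregman projections to obtain a \emph{fractional} algorithm with ratio $O(d\log(1/\epsilon))$ for small $\epsilon$. It yields a randomized algorithm on hierarchically separated trees.

\subsection{Our Results}

We prove the following strengthening of Theorem~\ref{thm:old}. Here $H_n=1+\frac12+\dots+\frac1n$.

\begin{theorem}\label{thm:main}
On every tree of depth at most $d$, and simultaneously for all $1\le h\le k$, Algorithm~\ref{alg:main} has competitive ratio at most
\[
(2d+1)\,H_{2d}\cdot\frac{k}{k-h+1}.
\]
\end{theorem}

Theorem~\ref{thm:old} follows at once. We have $\frac{k}{k-h+1}\le\frac{\delta}{\delta-1}\le\gamma$ and $H_{2d}\le 2d\le\gamma^d$, so the ratio is at most $3d\gamma^{d+1}$. For $\delta=1+\epsilon\le2$ it is also at most $12d^2/\epsilon\le 3d(2d/\epsilon)^{d+1}$. By the lower bound for uniform metrics~\cite{ST85}, the dependence on $h$ and $k$ is optimal.

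The algorithm is essentially that of~\cite{BEJK}: we keep the rule of their second phase and use it throughout. We also follow them in comparing online and offline server counts edge by edge, with a term that is linear in the level. The new step is to replace their thresholds by the \emph{share} of online servers in a subtree that are surplus. This share behaves well under averaging, so a level costs an additive term where it used to cost a factor. The resulting potential is a truncated, discrete relative of the entropic potentials in~\cite{BCLLM18,BGMN19}.

We stated Theorem~\ref{thm:old} in the form proved in~\cite{BEJK}. The introduction of the 2016 version of that paper writes the bound as $O\big(d\,(\frac{\delta^{1/d}}{\delta^{1/d}-1})^{d+1}\big)$, with no upper limit on $\delta$. Taken literally, this becomes $O(d)$ as $\delta\to\infty$, which neither their analysis nor Theorem~\ref{thm:main} gives. An independent short argument proves this reading too, for every $\delta>1$, with an algorithm that knows $h$.

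\begin{theorem}\label{thm:linear}
For $k=\delta h$ with $\delta>1$, there is a deterministic algorithm with competitive ratio $O\big(d\,(\frac{\delta}{\delta-1})^2\big)$ on depth-$d$ trees.
\end{theorem}

This implies the literal bound because $1<\frac{\delta}{\delta-1}\le\frac{\delta^{1/d}}{\delta^{1/d}-1}$ and $2\le d+1$.

\subsection{Notation and Preliminaries}

An algorithm is $R$-competitive if $\ALG\le R\cdot\OPT+\alpha$ on every request sequence. Here $\ALG$ is its cost with $k$ servers, $\OPT$ is the optimal cost with $h$ servers, and $\alpha$ does not depend on the sequence.

Let $T$ be a finite tree with root $r$ and positive edge lengths. In a \emph{depth-$d$ tree}, every leaf is $d$ edges away from $r$, and only leaves are requested. For Theorem~\ref{thm:main} we assume only that every node is at most $d$ edges away from $r$, and any node may be requested. The $i$th edge on a path from the root has \emph{level} $d+1-i$, so levels lie in $\{1,\dots,d\}$ and decrease downwards.

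We regard edges as segments and let online servers stop anywhere on them. This is harmless: postponing the motion of each server until it serves a request does not increase the cost. The adversary's servers rest at nodes, and it serves each request before the algorithm does.

For a point $x\in T$, let $T_x$ consist of $x$ and all points below it. Let $k_x$ and $h_x$ be the numbers of online and offline servers in $T_x$. A server used as a subscript stands for its location. We write $z^+=\max\{z,0\}$.

\subsection{Organization}

Section~\ref{sec:algo} contains the whole proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:old}. Theorem~\ref{thm:linear} is proved in Appendix~\ref{sec:linear}. Neither proof uses the other, or any outside result.

\section{Algorithm for depth-$d$ trees}\label{sec:algo}

\subsection{Algorithm Description}

The lowest server above the request descends towards it. Meanwhile, the topmost servers in the subtree that it approaches ascend, each at a speed proportional to the number of servers in its own subtree.

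\begin{algorithm2e}[ht]
\DontPrintSemicolon
While no server is at $v$, perform the following \emph{step}:\;
\Indp
If there is a server on the path from $r$ to $v$, let $q$ be a lowest one, and let $u$ be the first node strictly below $q$ on this path. Otherwise there is no $q$, and $u=r$.\;
Let $S$ be the set of topmost servers in $T_u$, taking one per location.\;
Move $q$ towards $u$ at speed $1$, and each $s\in S$ upwards at speed $k_s/k_u$, until one of these servers arrives at a node.\;
\caption{Serving a request at $v$.}
\label{alg:main}
\end{algorithm2e}

All counts are taken at the start of the step. Some server moves in every step, and servers move only towards $v$. Each server therefore arrives at a node at most $2d$ times, and the request is served after finitely many steps.

Let $\ell$ be the level of the edge along which $q$ moves, and put $\ell=d+1$ if there is no $q$.

\begin{observation}\label{obs:step}
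In every step, each $s\in S$ moves within a single edge, whose level $\ell(s)$ is at most $\ell-1$. Moreover,
\[
\sum_{s\in S}k_s=k_u \qquad\text{and}\qquad \sum_{s\in S}h_s\le h_u-1 .
\]
\end{observation}

Indeed, no online server lies on the path from $u$ to $v$, endpoints included. So each $s\in S$ moves along an edge of $T_u$ that is not on this path. The subtrees $T_s$ are disjoint and contain all the online servers of $T_u$. They miss $v$, where the adversary has a server.

\subsection{Analysis}

\subsubsection{Potential function}

Let $c=k/(k-h+1)$, and let $a_i=(2d+1-i)\,c$ for $i=0,\dots,d$. For a level $i\in\{1,\dots,d\}$ and integers $j\ge1$ and $m\ge0$, define
\[
g_i(j,m)=\min\Big\{a_i,\ a_{i-1}\Big(1-\frac mj\Big)^{+}\Big\}-i .
\]
This is the price, per unit length, of the $j$th online server below a point of level $i$ that has $m$ offline servers below it. The potential is the total price
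\[
\Phi=\int_T\ \sum_{j=1}^{k_x} g_{\ell(x)}(j,h_x)\ dx ,
\]
where $\ell(x)$ is the level of the edge containing $x$ and the integral is with respect to length.

The factor $(1-m/j)^+$ is the share of surplus servers, and the term $-i$ pays for the algorithm's movement. The cap $a_i$ limits the effect of an offline move. The algorithm's moves are analyzed using only the bounds
\begin{equation}\label{eq:sandwich}
a_i\Big(1-\frac mj\Big)^{+}-i\ \le\ g_i(j,m)\ \le\ a_{i-1}\Big(1-\frac mj\Big)^{+}-i ,
\end{equation}
which hold because $0\le(1-m/j)^+\le1$ and $a_i\le a_{i-1}$. Note that the left-hand side decreases with $i$.

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the largest distance from $r$ to a leaf. The integral $\int_T k_x\,dx$ is the sum of the distances of the online servers from $r$. As $|g_i|\le a_0$, we always have $|\Phi|\le a_0kL$.

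Let $t$ be the total duration of all steps, and let $U$ be the total distance that the adversary moves upwards. Lemmas~\ref{lem:alg} and~\ref{lem:adv} below give
\[
\ALG\le 2t \qquad\text{and}\qquad t\le a_0H_{2d}\,U+2a_0kL .
\]
The adversary's upward distance exceeds its downward distance by at most $hL$, so $2U\le\OPT+hL$. Hence $\ALG\le a_0H_{2d}\cdot\OPT+\alpha$, where $\alpha$ depends only on $h,k,d$ and $L$. Finally, $a_0=(2d+1)\frac{k}{k-h+1}$.
\end{proof}

\begin{lemma}\label{lem:alg}
A step of duration $\tau$ costs at most $2\tau$ and decreases $\Phi$ by at least $\tau$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:step}, the speeds in $S$ add up to $1$ unless $S$ is empty. This gives the bound on the cost.

At the points passed by $q$, the count $k_x$ grows from $k_u$ to $k_u+1$, and $h_x=h_u$. At the points passed by $s\in S$, it falls from $k_s$ to $k_s-1$, and $h_x=h_s$. No other count changes. Therefore
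\[
\frac{\Delta\Phi}{\tau}=g_\ell(k_u+1,h_u)-G,
\qquad\text{where}\quad
G=\sum_{s\in S}\frac{k_s}{k_u}\,g_{\ell(s)}(k_s,h_s),
\]
and the term $g_\ell(k_u+1,h_u)$ is absent if there is no $q$.

If $S$ is empty, then $q$ exists and $k_u=0$. As $h_u\ge1$, we get $\Delta\Phi/\tau=g_\ell(1,h_u)=-\ell\le-1$. Otherwise, the lower bound in~\eqref{eq:sandwich} and Observation~\ref{obs:step} give
\[
G\ \ge\ a_{\ell-1}\,\frac{\sum_{s\in S}(k_s-h_s)^+}{k_u}-(\ell-1)
\ \ge\ a_{\ell-1}\,\frac{(k_u+1-h_u)^+}{k_u}-\ell+1 .
\]
If $q$ exists, the last expression is at least $g_\ell(k_u+1,h_u)+1$, by the upper bound in~\eqref{eq:sandwich}. If not, then $k_u=k$, $h_u=h$ and $\ell=d+1$, so it equals $a_d/c-d=1$. Either way, $\Delta\Phi/\tau\le-1$.
\end{proof}

\begin{lemma}\label{lem:adv}
When an offline server crosses an edge of length $w$ upwards, $\Phi$ increases by at most $a_0H_{2d}\,w$. When it crosses downwards, $\Phi$ does not increase.
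\end{lemma}

\begin{proof}
Let $i$ be the level of the edge. The move changes $h_x$ only along this edge, and by one. Since $g_i(j,m)$ is non-increasing in $m$, a downward move cannot increase $\Phi$.

Suppose that an upward move lowers $h_x$ from $m$ to $m-1$. The $j$th term of the integrand then grows by $g_i(j,m-1)-g_i(j,m)\le a_0/j$. It does not change if $j<m$, because both positive parts are zero. It also does not change if $j\ge(2d+1)m$, because then
\[
a_{i-1}\Big(1-\frac mj\Big)\ge a_{i-1}-\frac{a_0}{2d+1}=a_i
\]
and both minima equal $a_i$. Grouping the remaining terms into $2d$ blocks of $m$, we see that the integrand grows by at most
\[
\sum_{j=m}^{(2d+1)m-1}\frac{a_0}{j}\ \le\ \sum_{b=1}^{2d} m\cdot\frac{a_0}{bm}\ =\ a_0H_{2d}. \qedhere
\]
\end{proof}

\section{Concluding Remarks}

We close with two questions.
\begin{itemize}
\item How does the optimal ratio grow with the depth when $k\ge2h$? It lies between $\Omega(\log d)$~\cite{BBCJ20} and the $O(d)$ of Theorem~\ref{thm:linear}.
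\item Is there an algorithm with ratio $O\big(d\cdot\frac{k}{k-h+1}\big)$? This would subsume both of our bounds. The factor $H_{2d}$ arises only in Lemma~\ref{lem:adv}, and we do not know whether Algorithm~\ref{alg:main} really incurs it.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BEJK}
N.~Bansal, M.~Eli\'a\v{s}, {\L}.~Je\.{z}, and G.~Koumoutsos.
The $(h,k)$-server problem on bounded depth trees.
\emph{ACM Trans. Algorithms}, 15(2):28:1--28:26, 2019.
Our description follows the 2016 version, arXiv:1608.08527.

\bibitem{BBCJ20}
M.~Bienkowski, J.~Byrka, C.~Coester, and {\L}.~Je\.{z}.
Unbounded lower bound for $k$-server against weak adversaries.
In \emph{STOC}, 2020. arXiv:1911.01592.

\bibitem{BCLLM18}
S.~Bubeck, M.~B. Cohen, J.~R. Lee, Y.~T. Lee, and A.~M\k{a}dry.
$k$-server via multiscale entropic regularization.
In \emph{STOC}, 2018. arXiv:1711.01085.

\bibitem{BGMN19}
N.~Buchbinder, A.~Gupta, M.~Molinaro, and J.~Naor.
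$k$-servers with a smile: online algorithms via projections.
In \emph{SODA}, 2019. arXiv:1810.07508.

\bibitem{CKPV91}
M.~Chrobak, H.~Karloff, T.~Payne, and S.~Vishwanathan.
New results on server problems.
\emph{SIAM J. Discrete Math.}, 4(2):172--181, 1991.

\bibitem{CL91}
M.~Chrobak and L.~L. Larmore.
An optimal on-line algorithm for $k$ servers on trees.
\emph{SIAM J. Comput.}, 20(1):144--148, 1991.

\bibitem{CC26}
C.~Coester and R.~Cosson.
Randomized $k$-server in polynomial time.
arXiv:2605.01497, 2026.

\bibitem{CKZ26}
C.~Coester, E.~Koutsoupias, and M.~Zbysi\'nski.
The $k$-server conjecture is true.
arXiv:2609.15979, 2026.

\bibitem{Kou99}
E.~Koutsoupias.
Weak adversaries for the $k$-server problem.
In \emph{FOCS}, 1999.

\bibitem{KP95}
E.~Koutsoupias and C.~H. Papadimitriou.
On the $k$-server conjecture.
\emph{J. ACM}, 42(5):971--983, 1995.

\bibitem{MMS90}
M.~S. Manasse, L.~A. McGeoch, and D.~D. Sleator.
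Competitive algorithms for server problems.
\emph{J. Algorithms}, 11(2):208--230, 1990.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Commun. ACM}, 28(2):202--208, 1985.

\bibitem{Young94}
N.~E. Young.
The $k$-server dual and loose competitiveness for paging.
\emph{Algorithmica}, 11(6):525--541, 1994.

\end{thebibliography}

\appendix

\section{Algorithm with a ratio linear in the depth}\label{sec:linear}

Here we prove Theorem~\ref{thm:linear}. The algorithm maintains a fractional solution and lets its servers follow it. The variables and the depth term of the potential come from~\cite{BCLLM18,BGMN19}. We replace their entropic projections by two local rules and a quadratic potential. The rounding uses hysteresis, in the spirit of Coester and Cosson~\cite{CC26}.

By ignoring all but $2h$ servers if $k>2h$, we may assume that $\delta=1+6\eta$ with $0<\eta\le1/6$. It suffices to obtain the ratio $O(d/\eta^2)$. Let $w_u$ be the length of the edge above a node $u\ne r$. After scaling and rounding up, which loses a factor of at most $2$, all $w_u$ are integers and $w_u\ge2d/\eta$.

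\subsection{The fractional solution}

For each node $u\ne r$ and each $j\ge1$ we keep a variable $x_{u,j}\in[0,1]$, initially $0$. To \emph{raise} or \emph{lower} it means to change it by $1/w_u$. Let $m_u=\sum_j x_{u,j}$, and let $m_r=h$. On a request at a leaf $v$, we apply the following rules, in any fixed order, until neither applies.

\begin{enumerate}[(a)]
\item If $x_{v,1}<1-2\eta$, raise $x_{v,1}$.
\item If the children $z$ of a node $u$ satisfy $\sum_z m_z>m_u$, let $n$ be the number of their positive variables, and lower all of these. If $u\neq r$, also raise those of $x_{u,1},\dots,x_{u,n}$ that are less than $1$.
\end{enumerate}

\begin{lemma}\label{lem:frac}
This process stops after each request. The total number $N$ of times that a variable is raised or lowered is at most $(4d/\eta)\OPT$ plus a constant.
\end{lemma}

\begin{proof}
Let $y_{u,j}$ be $1$ if $j\le h_u$ and $0$ otherwise. Let $\kappa_u=\eta\cdot\mathrm{depth}(u)/d$, where the depth is counted in edges. Define
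\[
\Psi=\sum_{u\ne r}w_u\sum_j\Big(\tfrac12x_{u,j}^2+(\kappa_u-y_{u,j})\,x_{u,j}\Big).
\]
Initially $\Psi=0$, and always $\Psi\ge-h\sum_{u\neq r} w_u$. An offline server crossing the edge above $u$ flips one $y_{u,j}$, and so increases $\Psi$ by at most $w_u$. It thus suffices to show that each application of a rule decreases $\Psi$ by at least $\eta/(4d)$ per variable changed.

Put $p_{u,j}=x_{u,j}+\kappa_u-y_{u,j}$. Raising $x_{u,j}$ changes $\Psi$ by $p_{u,j}+\frac1{2w_u}$, and lowering it changes $\Psi$ by $-p_{u,j}+\frac1{2w_u}$. Here $\frac1{2w_u}\le\frac{\eta}{4d}$. In rule (a) we have $y_{v,1}=1$, so $p_{v,1}<-\eta$, which is enough.

In rule (b), let $B=m_u+n\kappa_u-\min\{n,h_u\}$. At most $\min\{n,h_u\}$ of the lowered variables have $y=1$, so their $p$-values sum to at least $B+n\eta/d$. The $p$-values of the raised variables sum to at most $B$. For $u\ne r$, this is because $\sum_{j\le n}p_{u,j}\le B$ and the skipped variables have $p\ge0$. For $u=r$, nothing is raised and $B\ge0$. At most $2n$ variables change, and
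\[
\Delta\Psi\le-\frac{n\eta}{d}+2n\cdot\frac{\eta}{4d}=-2n\cdot\frac{\eta}{4d}.\qedhere
\]
\end{proof}

\subsection{Moving the servers}

The online servers rest at nodes. Define the \emph{slack} of a node $u$ as $\sigma_u=\delta m_u-k_u$, so that $\sigma_r=0$. Once rule (b) no longer applies, every node $u$ that holds no server itself satisfies
\begin{equation}\label{eq:slack}
\sigma_u\ge\sum_{z\text{ child of }u}\sigma_z ,
\end{equation}
where the sum is zero for a leaf. After the fractional update, we move the servers as follows.

First, as long as some node $u$ holds a server and has $\sigma_u<0$, we move that server to the parent of $u$. Afterwards all slacks are non-negative, by~\eqref{eq:slack} and induction from the leaves.

Second, suppose that $v$ holds no server. Then $\sigma_v\ge\delta(1-2\eta)\ge1+2\eta$. Walk from $v$ towards the root. By~\eqref{eq:slack}, the slack remains at least $1+2\eta$ as long as the nodes visited hold no server. Since $\sigma_r=0$, we must meet a server, and we move the first one we meet to $v$.

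\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\Theta=\sum_{u\ne r}w_u\,|\sigma_u-\frac12-\eta|$. A server crosses the edge above $u$ upwards only if $\sigma_u<0$, and downwards only if $\sigma_u\ge1+2\eta$. In both cases $\sigma_u$ moves by $1$ in the direction of $\frac12+\eta$, from a distance of at least $\frac12+\eta$. So the crossing costs $w_u$ and decreases $\Theta$ by at least $2\eta w_u$. Raising or lowering a variable increases $\Theta$ by at most $\delta\le2$.

As $\Theta\ge0$, we get $2\eta\cdot\ALG\le2N+\Theta_0$, where $\Theta_0$ is the initial value of $\Theta$. By Lemma~\ref{lem:frac}, $\ALG$ is at most $(4d/\eta^2)\OPT$ plus a constant.
\end{proof}

\end{document}
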